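\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\id}{id}

\title{Scrollar invariants, syzygies and products of conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\varphi: C\to\PP^1$ be a degree $d$ cover of curves. Vermeulen,
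extending work of Castryck, Vermeulen and Zhao, proved that the $i$-th
syzygy bundle in the Casnati--Ekedahl resolution of $\varphi$ splits
according to the scrollar invariants of the partition $(d-i-1,2,1^{i-1})$.
We give a short proof of this theorem in the same generality. The
corresponding part of the $S_d$-closure is generated by products of $i+1$
conjugates, and this identifies its dual with a bundle of Koszul cycles. The
argument needs no explicit resolution, no discriminants and no volume formula.
\end{abstract}

\section{Introduction}

This article gives a short proof of the main theorem of~\cite{V}, which
relates the syzygies of a cover of $\PP^1$ to its Galois theory. We fix an
integer $d\geq 4$, a field $k$ of characteristic $0$ or greater than $d$, and
a degree $d$ morphism $\varphi: C\to\PP^1$, where $C$ is a smooth, projective
and geometrically integral curve over $k$. Nothing is assumed about the
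ramification or the monodromy of $\varphi$. We write
\[
\OO=\OO_{\PP^1},\qquad \cA=\varphi_*\OO_C,\qquad
\EE=(\cA/\OO)^\vee\cong\OO(e_1)\oplus\ldots\oplus\OO(e_{d-1}).
\]
The $e_j$ are the \emph{scrollar invariants} of $\varphi$.

Two constructions attach further integers to $\varphi$. The first is
geometric. Casnati and Ekedahl~\cite{CE}, building on work of
Schreyer~\cite{Sch}, embed $C$ in $\PP(\EE)$ and resolve $\OO_C$ there. Their
resolution involves \emph{syzygy bundles} $\NN_1,\ldots,\NN_{d-3}$ on
$\PP^1$, where
\[
\NN_i\cong\bigoplus_{j=1}^{\beta_i}\OO(b_j^{(i)}),\qquad
\beta_i=\frac{d}{i+1}(d-2-i)\binom{d-2}{i-1}.
\]
The multi-set $\{b_j^{(i)}\}_j$ is the \emph{splitting type} of $\NN_i$.

The second construction is Galois-theoretic. The $S_d$-closure of $\cA$, in
the sense of Bhargava and Satriano~\cite{BS}, is a sheaf of algebras $\GG$
with an action of $S_d$. It decomposes along the Specht modules $V_\lambda$ as
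\begin{equation}\label{eq:decomposition}
\GG=\bigoplus_{\lambda\vdash d}V_\lambda\otimes_k\GG_\lambda,\qquad
\GG_\lambda\cong\bigoplus_{j=1}^{\dim V_\lambda}\OO(-e_{\lambda,j}).
\end{equation}
The $e_{\lambda,j}$ are the \emph{scrollar invariants of $\lambda$} with
respect to $\varphi$.

\subsection{Main results}

We prove the following statement, which is \cite[Thm.\,1]{V}.

\begin{theorem}\label{thm:main}
Let $1\leq i\leq d-3$ and $\lambda=(d-i-1,2,1^{i-1})$. Then
$\NN_i\cong\GG_\lambda^\vee$. Equivalently, the splitting type of the $i$-th
syzygy bundle is the multi-set of scrollar invariants of $\lambda$ with
respect to $\varphi$.
\end{theorem}

The idea is to find both bundles inside $\EE^{\otimes m}$, where $m=i+1$.
Multiplying $m$ conjugates and projecting to $\GG_\lambda$ gives a map
\[
\mu:(\cA/\OO)^{\otimes m}\to\GG_\lambda .
\]
A division of polynomials shows that $\mu$ is surjective, also at the branch
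points. So $\GG_\lambda^\vee$ is a subbundle of $\EE^{\otimes m}$, by which
we always mean a subsheaf with locally free quotient. On the other hand,
$\NN_i$ is the subsheaf of $\EE^{\otimes m}$ cut out by three identities on
the generic fibre. The map $\mu$ satisfies these identities, and the two
bundles have the same rank, so they coincide.

The same argument describes $\GG_\lambda$ for hooks and for partitions with
two rows, see Proposition~\ref{prop:others}.

\subsection{Comparison with earlier work}

For $d=4$, Theorem~\ref{thm:main} goes back to Casnati~\cite{Cas}. Castryck,
Vermeulen and Zhao~\cite{CVZ} discovered the statement in every degree and
proved it for simply branched covers. Vermeulen~\cite{V} saw that it holds
for all covers once the Galois closure is replaced by the $S_d$-closure. We
know of no other proof of the general case.

The proof in~\cite{V} has two stages. First, an explicit complex is built
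from the representations $V_\lambda$ and shown to be a minimal free
resolution of the generic fibre, as in \cite[Sec.\,4]{CVZ}. Then this complex
is compared with the Casnati--Ekedahl resolution over all of $\PP^1$, as in
\cite[Sec.\,6]{CVZ}. The comparison requires the \emph{volume formula} for
$\sum_j e_{\lambda,j}$. In \cite[Sec.\,2.1, 2.2, 3.4, 3.5]{V} this formula is
obtained from the discriminants of the isotypic components at each branch
point, which are computed using higher Specht polynomials and the charge of
tableaux.

Here the first stage is replaced by the three identities, and the second by
the surjectivity of $\mu$. We use no result of~\cite{CVZ} or~\cite{V}. Apart
from standard homological algebra, our inputs are Pieri's rule, the hook
length formula, and the results of~\cite{BS} and~\cite{CE} that underlie the
definitions of $\GG$ and $\NN_i$.

Several of the ingredients have a history. Products of conjugates are the
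source of Bhargava's resolvent maps~\cite{B3,B4} and of the differentials in
\cite[Sec.\,4]{CVZ}, and $\mu$ is a map of the same kind. For $d=4$ it is
essentially the classical resolvent $a\mapsto a^{(1)}a^{(2)}+a^{(3)}a^{(4)}$.
The link between these Specht modules and the syzygies of $d$ general points
in $\PP^{d-2}$ was studied by Wilson~\cite[Sec.\,5]{W}. The division in
Lemma~\ref{lem:generation} is the one in the classical construction of a
splitting field, and it also underlies Gioia's intermediate
closures~\cite{Gio}. The description of syzygies by Koszul cycles is standard,
see Green~\cite{Gr}.

\subsection{Contents}

Section~\ref{sec:prelims} states the results that we quote. In
section~\ref{sec:scrollars} we construct $\mu$ and show that it is
surjective. Section~\ref{sec:syzygies} describes $\NN_i$ and proves
Theorem~\ref{thm:main}. Section~\ref{sec:applications}, which is not needed
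for the theorem, treats some other partitions.

\section{Preliminaries}\label{sec:prelims}

We fix an algebraic closure $\Omega$ of $k(t)=k(\PP^1)$. By the assumption on
the characteristic, $\varphi$ is separable. So the geometric generic fibre of
$\cA$ is the algebra $\Omega^d$, whose primitive idempotents we denote by
$\epsilon_1,\ldots,\epsilon_d$. We regard a local section of
$\EE^{\otimes m}$ as an $m$-linear form on $\cA$ that vanishes whenever one of
its arguments is $1$. It is determined by the form that it induces on
$\Omega^d$.

\subsection{Representation theory}

For $n\leq d$ the algebra $k[S_n]$ is split semisimple, and the Specht modules
obey the same rules as in characteristic $0$. We refer to~\cite{J} and
\cite[Lect.\,4]{FH}.

Let $\lambda\vdash n$, and consider the vectors of $V_\lambda$ that are fixed
by all permutations of a given set of $r$ letters. They form a representation
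of the symmetric group on the other $n-r$ letters. By Pieri's rule, it is the
direct sum of the $V_\nu$ for which $\nu\vdash n-r$ and
$\lambda_1\geq\nu_1\geq\lambda_2\geq\nu_2\geq\ldots$. Every such $\nu$
contains the partition $(\lambda_2,\lambda_3,\ldots)$ of $n-\lambda_1$. Hence
\begin{equation}\label{eq:pieri}
V_\lambda^{S_r}=0\ \text{ if } r>\lambda_1,\qquad
V_\lambda^{S_r}\cong V_{(\lambda_2,\lambda_3,\ldots)}\ \text{ if } r=\lambda_1 .
\end{equation}

From now on $S_{d-m}\subset S_d$ permutes the letters $m+1,\ldots,d$, while
$S_2$ and $S_3$ permute the first two and the first three letters.

\begin{lemma}\label{lem:rep}
Let $2\leq m\leq d-2$ and $\lambda=(d-m,2,1^{m-2})$.
\begin{enumerate}
\item There is a non-zero linear form $\ell:V_\lambda\to k$ that is invariant
under $S_2\times S_{d-m}$ and alternating under the permutations of
$3,\ldots,m$.
\item If $m\geq 3$, then $V_\lambda^{S_3\times S_{d-m}}=0$.
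\item We have $\dim V_\lambda=\beta_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:pieri} we have $V_\lambda^{S_{d-m}}\cong V_{(2,1^{m-2})}$.
Applying~\eqref{eq:pieri} again gives (2), and shows that
$V_\lambda^{S_2\times S_{d-m}}$ is the sign representation $V_{(1^{m-2})}$.
For (1), let $\ell$ be the projection onto this line given by averaging over
$S_2\times S_{d-m}$. For (3), the hook length formula gives
\[
\dim V_\lambda=\frac{d!}{(d-1)(d-m)\,m\,(d-m-2)!\,(m-2)!}=\beta_{m-1}.\qedhere
\]
\end{proof}

\subsection{The $S_d$-closure}

Let $B$ be a commutative ring and $A$ a commutative $B$-algebra that is free
of rank $d$. For $a\in A$, let $P_a\in B[X]$ be the characteristic polynomial
of multiplication by $a$. Let $a^{(r)}\in A^{\otimes d}$ be the tensor with
$a$ in position $r$ and $1$ elsewhere. The \emph{$S_d$-closure} $G(A/B)$ is
the quotient of the algebra $A^{\otimes d}$ obtained by equating coefficients
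in
\begin{equation}\label{eq:closure}
P_a(X)=(X-a^{(1)})\cdots(X-a^{(d)})\qquad\text{for all } a\in A.
\end{equation}
The group $S_d$ acts on it by $\sigma(a^{(r)})=a^{(\sigma(r))}$.

\begin{theorem}[{\cite[Thm.\,1, Thm.\,3 and Sec.\,3]{BS}}]\label{thm:BS}
The $S_d$-closure has the following properties.
\begin{enumerate}
\item The formation of $G(A/B)$ commutes with base change.
\item If $A$ is generated by one element over $B$, then $G(A/B)$ is free of
rank $d!$.
\item The algebra $G(B^d/B)$ is the algebra of functions $S_d\to B$, where
for $a=(a_1,\ldots,a_d)$ the element $a^{(r)}$ is the function
$\sigma\mapsto a_{\sigma(r)}$.
\end{enumerate}
\end{theorem}

By (3), $G(\Omega^d/\Omega)$ is the regular representation of $S_d$, and in
this algebra
\begin{equation}\label{eq:idempotents}
\epsilon_j^{(1)}\epsilon_j^{(2)}=0\qquad\text{for } j=1,\ldots,d.
\end{equation}

\subsection{The Casnati--Ekedahl resolution}

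Let $\pi:\PP(\EE)=\Proj\Sym\EE\to\PP^1$ be the bundle map. Let $\omega$ be the
relative dualizing sheaf of $\varphi$, so that
$\varphi_*\omega=\cA^\vee\supset\EE$.

\begin{theorem}[{\cite[Thm.\,2.1]{CE}}]\label{thm:CE}
The natural map $\varphi^*\EE\to\omega$ is surjective and defines an
embedding $C\hookrightarrow\PP(\EE)$. The ideal sheaf $\II_C$ has a
resolution
\begin{multline}\label{eq:CE}
0\to\pi^*\NN_{d-2}(-d)\to\pi^*\NN_{d-3}(-d+2)\to\cdots\\
\to\pi^*\NN_2(-3)\to\pi^*\NN_1(-2)\to\II_C\to 0,
\end{multline}
where $\NN_{d-2}$ is a line bundle on $\PP^1$, and $\NN_i$ is a vector bundle
of rank $\beta_i$ for $1\leq i\leq d-3$.
\end{theorem}

The twists are by powers of $\OO_{\PP(\EE)}(1)$. In the notation of~\cite{V},
the term $\pi^*\NN_i(-i-1)$ is
$\bigoplus_j\OO_{\PP(\EE)}(-(i+1)H+b_j^{(i)}R)$.

At the $j$-th point of the geometric generic fibre of $C$, the fibre of
$\omega$ is $(\Omega\epsilon_j)^\vee$, and the map $\varphi^*\EE\to\omega$ is
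evaluation at $\epsilon_j$. So this fibre of $C$ consists of the $d$ points
$[\epsilon_1],\ldots,[\epsilon_d]$ in the projective space of lines in
$\Omega^d/\Omega\cdot 1$.

\section{Scrollar invariants and products of conjugates}\label{sec:scrollars}

\subsection{The bundles $\GG_\lambda$}

We begin by recalling why~\eqref{eq:decomposition} makes sense, following
\cite[Sec.\,3.1, 3.2]{V}. By Theorem~\ref{thm:BS}(1), the $S_d$-closures of
$\cA$ over the affine opens of $\PP^1$ glue to a coherent sheaf $\GG$. Over an
algebraic closure $\bar k$, the fibre of $\cA$ at a closed point has the form
\[
\prod_j\bar k[u]/(u^{n_j})\cong\bar k[x]\Big/\prod_j(x-c_j)^{n_j},
\]
for any distinct $c_j\in\bar k$. By Theorem~\ref{thm:BS}(1) and (2), all
closed fibres of $\GG$ therefore have dimension $d!$, so $\GG$ is locally
free. Putting $\GG_\lambda=\Hom_{S_d}(V_\lambda,\GG)$ gives the
decomposition~\eqref{eq:decomposition}. Each $\GG_\lambda$ is a vector bundle,
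and it has rank $\dim V_\lambda$ because the geometric generic fibre of $\GG$
is the regular representation.

In~\cite{V} the $e_{\lambda,j}$ are defined using a \emph{reduced basis}. This
is a $k[t]$-basis $\{v_j\}$ of the $\lambda$-isotypic component of $\GG$ over
$\PP^1\setminus\{\infty\}$, together with integers $r_j$ for which
$\{t^{-r_j}v_j\}$ is a $k[t^{-1}]$-basis over $\PP^1\setminus\{0\}$. The
$e_{\lambda,j}$ are the $r_j$, with multiplicities divided by
$\dim V_\lambda$. A reduced basis amounts to an isomorphism
$V_\lambda\otimes_k\GG_\lambda\cong\bigoplus_j\OO(-r_j)$, so this definition
agrees with~\eqref{eq:decomposition}.

\subsection{Products of conjugates}

In Galois theory, the fixed field of $S_{d-m}$ is generated by the first $m$
conjugates. The next lemma says that the same holds integrally in the
$S_d$-closure.

\begin{lemma}\label{lem:generation}
Let $A$ be free of rank $d$ over a $k$-algebra $B$, and let $1\leq m<d$. Then
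every element of $G(A/B)$ fixed by $S_{d-m}$ is a sum of products
$a_1^{(1)}\cdots a_m^{(m)}$ with $a_1,\ldots,a_m\in A$.
\end{lemma}

\begin{proof}
The sums of such products form a $B$-subalgebra $A_m$ of $G(A/B)$, on which
$S_{d-m}$ acts trivially. Let $a\in A$. By~\eqref{eq:closure}, the polynomial
$\prod_{r>m}(X-a^{(r)})$ is the quotient of $P_a\in B[X]$ by the monic
polynomial $\prod_{r\leq m}(X-a^{(r)})\in A_m[X]$. Hence its coefficients lie
in $A_m$. In particular,
\[
N(a):=a^{(m+1)}\cdots a^{(d)}\in A_m .
\]
For $a_{m+1},\ldots,a_d\in A$, polarization now gives
\[
\sum_{\sigma\in S_{d-m}}\sigma\big(a_{m+1}^{(m+1)}\cdots a_d^{(d)}\big)
=\sum_{J\subset\{m+1,\ldots,d\}}(-1)^{d-m-\#J}\,N\Big(\sum_{r\in J}a_r\Big)
\in A_m .
\]
The products $a_{m+1}^{(m+1)}\cdots a_d^{(d)}$ span $G(A/B)$ over $A_m$. So
averaging over $S_{d-m}$, which is possible since $(d-m)!$ is invertible in
$k$, maps all of $G(A/B)$ into $A_m$.
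\end{proof}

Let $\lambda\neq(d)$ be a partition of $d$ and put $m=d-\lambda_1$. Given a
non-zero $S_{d-m}$-invariant linear form $\ell:V_\lambda\to k$, let $p$ be the
composition
\[
p:\GG\longrightarrow V_\lambda\otimes_k\GG_\lambda
\xrightarrow{\ \ell\otimes\id\ }\GG_\lambda,
\]
where the first map is the projection in~\eqref{eq:decomposition}. This
projection is equivariant. So for every subgroup $H\subset S_d$,
\begin{equation}\label{eq:vanishing}
\text{if $V_\lambda^H=0$, then $p(x)=0$ for all $x$ fixed by $H$.}
\end{equation}
We define
\[
\mu:\cA^{\otimes m}\to\GG_\lambda,\qquad
\mu(a_1,\ldots,a_m)=p\big(a_1^{(1)}\cdots a_m^{(m)}\big).
\]
This formula and~\eqref{eq:vanishing} remain valid after base change to
$\Omega$.

\begin{proposition}\label{prop:subbundle}
The map $\mu$ induces a surjection $(\cA/\OO)^{\otimes m}\to\GG_\lambda$.
Hence $\xi\mapsto\xi\circ\mu$ identifies $\GG_\lambda^\vee$ with a subbundle
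of $\EE^{\otimes m}$.
\end{proposition}

\begin{proof}
The map $p$ is surjective and $S_{d-m}$-invariant. By averaging, it is still
surjective when restricted to $\GG^{S_{d-m}}$. So $\mu$ is surjective by
Lemma~\ref{lem:generation}.

If $a_r=1$ for some $r$, then $a_1^{(1)}\cdots a_m^{(m)}$ is fixed by all
permutations of the $\lambda_1+1$ letters $r,m+1,\ldots,d$. Hence
$\mu(a_1,\ldots,a_m)=0$ by~\eqref{eq:pieri} and~\eqref{eq:vanishing}, and $\mu$
factors through $(\cA/\OO)^{\otimes m}$. Finally, a surjection of vector
bundles is locally split, so its dual is the inclusion of a subbundle.
\end{proof}

\section{Syzygies and splitting types}\label{sec:syzygies}

In this section we fix $1\leq i\leq d-3$ and put $m=i+1$.

\subsection{Syzygies as multilinear forms}

Let $\cZ\subset\EE^{\otimes m}$ be the sheaf of those forms $f$ that have the
following properties on $\Omega^d$.
\begin{itemize}
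\item[(a)] $f$ is symmetric in its first two arguments and alternating in the
other $m-2$.
\item[(b)] $f(\epsilon_j,\epsilon_j,a_3,\ldots,a_m)=0$ for all $j$ and all
$a_3,\ldots,a_m$.
\item[(c)] If $m\geq 3$, then $f(a,a,a,a_4,\ldots,a_m)=0$ for all
$a,a_4,\ldots,a_m$.
\end{itemize}
The next lemma is the usual description of linear syzygies as Koszul cycles.

\begin{lemma}\label{lem:koszul}
We have $\NN_i\cong\cZ$.
\end{lemma}

\begin{proof}
Put $\cS=\Sym\EE$, and let $\II\subset\cS$ be the graded ideal with
$\II_n=\pi_*\II_C(n)$. We first check that every twist of~\eqref{eq:CE} stays
exact under $\pi_*$. The fibres of $\pi$ have dimension $d-2$, so $R^q\pi_*$
kills all twists of the $\pi^*\NN_j$ for $0<q<d-2$. For $1\leq j\leq d-3$, let
$K_j$ be the kernel of the map in~\eqref{eq:CE} leaving $\pi^*\NN_j(-j-1)$.
Then $K_{d-3}=\pi^*\NN_{d-2}(-d)$, and the connecting maps give
\[
R^1\pi_*K_j(n)\hookrightarrow R^2\pi_*K_{j+1}(n)\hookrightarrow\cdots
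\hookrightarrow R^{d-2-j}\pi_*K_{d-3}(n)=0.
\]
This proves the exactness, and we obtain a graded resolution
\[
0\to\NN_{d-2}\otimes\cS(-d)\to\cdots\to\NN_2\otimes\cS(-3)\to
\NN_1\otimes\cS(-2)\to\II\to 0.
\]
Its terms are generated in distinct degrees, so its differentials vanish
after tensoring with $\OO=\cS/\cS_{>0}$. Hence $\NN_i$ is the degree $m$ part
of the sheaf $\Tor^{\cS}_{m-2}(\II,\OO)$. We can also compute this sheaf from
the Koszul resolution of $\OO$ over $\cS$. Since $\II_1=0$, the result is
\[
\NN_i\cong\ker\Big(\delta:\II_2\otimes\Wedge^{m-2}\EE\to
\Sym^3\EE\otimes\Wedge^{m-3}\EE\Big),
\]
where $\delta$ is the Koszul differential, whose target is $0$ if $m=2$.

It remains to write this in terms of forms. A local section of
$\Sym^2\EE\otimes\Wedge^{m-2}\EE$ is a function $q(a;a_3,\ldots,a_m)$ that is
quadratic in $a$ and alternating multilinear in the $a_r$. Since $2$ is
invertible, it equals $f(a,a,a_3,\ldots,a_m)$ for a unique $f$
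satisfying~(a). A quadric vanishes on the integral curve $C$ if and only if it
vanishes on the geometric generic fibre
$\{[\epsilon_1],\ldots,[\epsilon_d]\}$. So $q$ lies in
$\II_2\otimes\Wedge^{m-2}\EE$ if and only if (b) holds. Finally, the Koszul
differential is given by
\[
(\delta q)(a;a_4,\ldots,a_m)=q(a;a,a_4,\ldots,a_m),
\]
so $\delta q=0$ if and only if (c) holds.
\end{proof}

\subsection{Comparing the two bundles}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\lambda=(d-m,2,1^{m-2})$. Define $\mu$ using the linear form $\ell$
of Lemma~\ref{lem:rep}(1). By Proposition~\ref{prop:subbundle},
$\GG_\lambda^\vee$ is the subbundle of $\EE^{\otimes m}$ consisting of the
forms $\xi\circ\mu$.

These forms lie in $\cZ$. Indeed, permuting the arguments of $\mu$ amounts to
acting on $a_1^{(1)}\cdots a_m^{(m)}$ by a permutation of $1,\ldots,m$, so (a)
holds by the choice of $\ell$. Property (b) follows
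from~\eqref{eq:idempotents}. For (c), the product
$a^{(1)}a^{(2)}a^{(3)}a_4^{(4)}\cdots a_m^{(m)}$ is fixed by
$S_3\times S_{d-m}$, so $p$ kills it by Lemma~\ref{lem:rep}(2)
and~\eqref{eq:vanishing}. Thus
\[
\GG_\lambda^\vee\subset\cZ\subset\EE^{\otimes m}.
\]
Both $\GG_\lambda^\vee$ and $\cZ$ have rank $\beta_i$, by
Lemma~\ref{lem:rep}(3) and Lemma~\ref{lem:koszul}. So $\cZ/\GG_\lambda^\vee$
is a torsion subsheaf of the locally free sheaf
$\EE^{\otimes m}/\GG_\lambda^\vee$, and is therefore zero. We conclude that
$\GG_\lambda^\vee=\cZ\cong\NN_i$.
\end{proof}

\section{Further applications}\label{sec:applications}

Proposition~\ref{prop:subbundle} applies to every non-trivial partition, and
a subbundle is determined by its generic fibre. We give two examples. The
first recovers the scrollar invariants of hooks, which were found
in~\cite{CVZ} and \cite[Sec.\,3.7]{V}.

\begin{proposition}\label{prop:others}
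We have the following isomorphisms.
\begin{enumerate}
\item For $1\leq m\leq d-1$, the bundle $\GG_{(d-m,1^m)}^\vee$ is isomorphic
to $\Wedge^m\EE$.
\item For $2\leq m\leq d/2$, the bundle $\GG_{(d-m,m)}^\vee$ is isomorphic to
the sheaf of sections of $\Sym^m\EE$ that vanish to order at least $m-1$ at
each point of the geometric generic fibre of $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be the partition in question. By~\eqref{eq:pieri}, the space
$V_\lambda^{S_{d-m}}$ is the sign representation of $S_m$ in case (1), and the
trivial representation in case (2). Let $\ell$ be the averaging projection
onto this line. Then $\mu$ is alternating in case (1) and symmetric in
case~(2). As in the proof of Theorem~\ref{thm:main}, it suffices to show that
the stated sheaf contains $\GG_\lambda^\vee$ and has rank $\dim V_\lambda$.
For (1) this is immediate, since $\dim V_\lambda=\binom{d-1}{m}$.

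For (2), a form of degree $m$ on $\Omega^d/\Omega\cdot 1$ is a form
$F(x_1,\ldots,x_d)$ killed by $D=\sum_j\partial/\partial x_j$. It vanishes to
order at least $m-1$ at $[\epsilon_j]$ if and only if
$\partial^2F/\partial x_j^2=0$. The forms coming from $\GG_\lambda^\vee$ have
this property by~\eqref{eq:idempotents}. Moreover, the geometric generic fibre
of the stated sheaf is the kernel of $D$ on the span of the square-free
monomials of degree $m$. By James's kernel intersection theorem
\cite[Cor.\,17.18]{J}, the common kernel of the operators $D^r/r!$ for
$1\leq r\leq m$ on this span is the Specht module of $(d-m,m)$. This common
kernel is $\ker D$, so the rank is $\dim V_\lambda$.
\end{proof}

For example, when $d=6$, the scrollar invariants of $(3,3)$ are the splitting
type of the rank $5$ bundle of cubics that are singular at the six points of
the generic fibre. In \cite[Sec.\,5.4]{V} these are among the first scrollar
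invariants for which no geometric interpretation was available.

\end{document}
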